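\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Composing correspondences on weight spectral sequences]{On the composition of arbitrary correspondences on weight spectral sequences}
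\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A correspondence on the generic fiber of a semistable scheme acts on the weight spectral sequence through cycles on the strata. Yoshida computed these cycles, and showed that they respect composition, when both projections are finite on the integral model. We prove a composition law with integer coefficients and no finiteness assumption, by composing cycles on the resolved product. It follows that Yoshida's identity always holds up to an explicit algebraic homotopy. It holds exactly when one projection is finite, and in that case we give a closed formula for the cycles. In general the identity is false, and no other choice of integral cycles repairs it. With rational coefficients, every algebra of correspondences acting semisimply on cohomology acts on the $E_1$-terms through algebraic cycles.
\end{abstract}

\maketitle
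\tableofcontents

\section{Introduction}

This paper concerns the cycles through which a correspondence on a variety over a local field acts on the weight spectral sequence of a semistable model. They were introduced by T.~Saito \cite{Sa}, and defined without denominators by Mieda \cite{Mi} and Yoshida \cite{Yo}. For correspondences whose closure is finite over both factors, Yoshida determined them by a recursion and proved that they respect composition. He left open whether the second property holds in general (\cite{Yo}, \S4.2), and how far the construction depends on an ordering of the components (\cite{Yo}, Remark 3.9). We prove a composition law which needs no finiteness, and apply it to both questions.

Fix a complete discrete valuation ring $\mO$ with fraction field $K$, uniformizer $\varpi$ and finite residue field $k$. Let $X$ be a proper strictly semistable $\mO$-scheme of relative dimension $n-1$. The components $Y_i$ of its special fiber are indexed by a totally ordered set $\Delta$. Put $Y_I:=\bigcap_{i\in I}Y_i$, $Y_{I,J}:=Y_I\times_kY_J$ and $Y^{(m)}:=\coprod_{|I|=m}Y_I$. For a prime $\ell$ invertible in $k$, we have the weight spectral sequence (\cite{RZ}, \cite{Sa})
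\[E_1^{i,j}=\bigoplus_{s\geq\max(0,-i)}H^{j-2s}\bigl(Y^{(i+2s+1)}_{\ol k},\Q_\ell(-s)\bigr)\Longrightarrow H^{i+j}(X_{\ol K},\Q_\ell).\]
Its first differential is $\rho+\gamma$, where $\rho$ and $\gamma$ are the alternating sums of the restriction maps and of the Gysin maps (\cite{Sa}, \S2.2).

Let $X'\to X\times_\mO X$ be Saito's semistable resolution, and consider the Chow groups
\[C(X):=A_n(X'),\qquad R(X):=A^{n-1}(X_K\times_KX_K).\]
Restricting $\alpha\in C(X)$ to strata of $X'$ and pushing forward gives classes $\alpha_{I,J}\in A_{n-m}(Y_{I,J})$ for $|I|=|J|=m$ (Definition \ref{strata}). Together they form a correspondence $\alpha^{(m)}$ on $Y^{(m)}$. For a cycle $\Gamma$ of codimension $n-1$ on $X_K\times X_K$, let $\Gamma'$ be its closure in $X'$, and $|\Gamma|$ the closure of its support in $X\times_\mO X$. The classes $\Gamma_{I,J}$ and $\Gamma^{(m)}$ of \cite{Yo} are those attached to $\alpha=\Gamma'$. We call a closed subset $Z\subset X\times_\mO X$ \emph{small} if
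\[\dim(Z\cap Y_{I,J})\leq n-m\quad\text{whenever }|I|=|J|=m\geq1.\]
This holds if $Z$ is finite over one of the factors. We prove the following.

\begin{ithm}
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $C(X)$ is an associative ring with unit, independent of the ordering of $\Delta$ up to canonical isomorphism, and $C(X)\to R(X)$ is a surjective ring homomorphism. For all $\alpha,\beta\in C(X)$ and all $m$,
\[(\beta\circ\alpha)^{(m)}=\beta^{(m)}\circ\alpha^{(m)}.\]
The weight spectral sequence is $C(X)$-equivariant from $E_1$ on.
\item Let $\Gamma_1,\Gamma_2$ be arbitrary correspondences on $X_K$, and represent $\Gamma_2\circ\Gamma_1$ by any cycle. As morphisms of integral Chow motives, the differences $(\Gamma_2\circ\Gamma_1)^{(m)}-\Gamma_2^{(m)}\circ\Gamma_1^{(m)}$ have the form
\[\gamma\eta\rho-\eta\gamma\rho-\gamma\rho\eta-\rho\eta\gamma\]
for a family $\eta$ of correspondences of degree $-1$ on the $Y^{(m)}$. They are null-homotopic on $E_1$, by a homotopy consisting of integral correspondences. If the set-theoretic composite $|\Gamma_2|\circ|\Gamma_1|$ is small, then $\Gamma_2\circ\Gamma_1$ is defined as a cycle, and there is an equality of cycles
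\[(\Gamma_2\circ\Gamma_1)^{(m)}=\Gamma_2^{(m)}\circ\Gamma_1^{(m)}.\]
This applies if $|\Gamma_1|$ and $|\Gamma_2|$ are both finite over the first factor, or both over the second.
\item If $|\Gamma|$ is small, the $\Gamma_{I,J}$ are well-defined cycles. They depend on the ordering only through the orientations of $I$ and $J$. If $|\Gamma|$ is finite over the first factor, their multiplicities are the iterated residues
\[\partial_{i_m}\cdots\partial_{i_1}\{y_{j_1},\dots,y_{j_m}\}\]
of a Milnor symbol on $\Gamma$, where $y_j$ is a local equation of $Y_j$ on the second factor (see Proposition \ref{formula}).
\item Let $H\to R(X)\otimes\Q$ be a homomorphism of $\Q$-algebras. Assume that the image of $H$ in $\End H^*(X_{\ol K},\Q_\ell)$ has no nonzero nilpotent ideal. Then $H$ acts on every $H^*(Y^{(m)}_{\ol k},\Q_\ell)$ through correspondences with rational coefficients, and the spectral sequence is $H$-equivariant from $E_1$ on. The action can be chosen unital if $H$ has a character $H\to\Q$, for instance if $X$ is connected.
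\end{enumerate}
\end{ithm}

The purpose of the composition law in \cite{Yo} is to make a Hecke algebra act on the $E_1$-terms. Part (iv) does this for every strictly semistable model of a proper Shimura variety, with no condition on how the Hecke correspondences extend to the model (Remark \ref{hecke}).

Two examples mark the limits of the theorem. First, the identity in (ii) can fail without smallness, already for an involution of $\PP^1_K$ (Example \ref{line}). This answers Yoshida's first question in the negative. Second, for $X=X_0(p)$ with $p\equiv1\pmod{12}$ and $p\geq73$, the ring $R(X)$ has no compatible action on $E_1$ through integral correspondences on the strata, however they are chosen (Proposition \ref{modular}). So $C(X)$ cannot be replaced by $R(X)$ in (i), and denominators cannot be avoided in (iv).

One case remains conditional. Part (iv) applies to the whole of $R(X)\otimes\Q$ if numerical and homological equivalence agree on $X_K\times X_K$. Without that assumption, we obtain an action of the whole algebra which is correct on the abutment only modulo a nilpotent ideal.

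Weight spectral sequences functorial in the generic fiber also arise from Bondarko's weight structures \cite{Bo}, applied to rigid analytic motives with rational coefficients (\cite{BGV}, \cite{Ca}). Weight complexes are defined up to homotopy, so this is a rational counterpart of the homotopy statement in (ii). It does not give an action on the individual strata. Our method is intersection theory on the resolved products of \cite{GS}, \cite{Sa} and \cite{Ko}. Correspondences on modifications of products also occur in the theory of log motives \cite{IKNU}. Our main observation is that the degenerate simplices of a resolved triple product contribute nothing to a composite (Lemma \ref{degenerate}).

\subsection*{Notation}
Schemes are separated and of finite type over $\mO$ unless we localize. Dimension means the relative dimension of \cite{Fu}, \S20.1, plus one; for proper $\mO$-schemes this is the Krull dimension. Strictly semistable schemes are proper, with smooth generic fiber. For a nonempty finite set $I$, put
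\[B_I:=\Spec\mO[z_i:i\in I]/(\textstyle\prod_i z_i-\varpi).\]
Near a point lying on exactly the components $Y_i$ with $i\in I$, suitable equations of these components make $X$ smooth over $B_I$. Chow groups have integer coefficients. A correspondence $c$ acts by $c^*=\pr_{1*}(c\cdot\pr_2^*(-))$, so all actions are right actions.

\section{Preliminaries on intersection theory}

\subsection{Intersecting cycles on semistable schemes}

We use the bivariant groups $A(Z\to X)$ of \cite{Fu}, Chapter 17 and \S20.1. Call a bivariant class \emph{elementary} if it is a $\Z$-linear combination of composites of flat pull-backs, Gysin maps of regular embeddings and proper push-forwards. By the definition of a bivariant class, elementary classes commute with all bivariant classes.

The next lemma is standard over a field, and is known with rational coefficients for regular schemes \cite{KT}. We need integer coefficients, so we include a proof. The flattening step follows Tevelev's construction of tropical compactifications \cite{Te}.

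\begin{lemma}\label{duality}
Let $X$ be strictly semistable over $\mO$, or smooth over $k$ or $K$. For every morphism $Z\to X$, the map $A(Z\to X)\to A(Z)$, $c\mapsto c\cap[X]$, is bijective, and every $c$ is elementary.
\end{lemma}

\begin{proof}
It suffices to find, for each $g:W\to X$ with $W$ integral, an elementary $c_W\in A(W\to X)$ with $c_W\cap[X]=[W]$. This gives surjectivity. It also gives injectivity, because $c\cap[W]=c_W\cap(c\cap[X])$.

If $X$ is smooth over a field, use the factorization $W\to W\times X\to X$. If $X$ is semistable and $W$ maps into some $Y_i$, use $W\to W\times_kY_i\to Y_i\to X$. So assume that $X$ is semistable and $W$ is flat over $\mO$.

Let $B:=B_\Delta$. The split torus $T:=\{u\in\mathbb G_m^\Delta:\prod u_i=1\}$ acts on $B$, and $B_K$ is a trivial $T_K$-torsor. Local equations of the $Y_i$ with product $\varpi$ define charts $x:U\to B$ on open sets covering $X$. Two charts differ on their overlap by a unique map to $T$. The map $T\times U\to B$, $(u,a)\mapsto u\,x(a)$, is smooth. To see this, take $x_i=1$ for the components missing a given point, and use the smooth map to $B_I$.

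Cover $W$ by finitely many affine open sets $W_\nu$ mapping into charts. We get equivariant maps $T\times W_\nu\to B$. Embed $T\times W_\nu$ equivariantly as a closed subscheme of an affine space with linear $T$-action, and let $\PP$ be the projective completion of that space. Let $G_\nu\subset B_K\times\PP$ be the closure of the graph over $K$. It is $T$-stable, hence flat over $B_K$. It therefore defines an equivariant map $h_\nu$ from $B_K$ to a Hilbert scheme of $\PP$. Take a Pl\"ucker embedding of this Hilbert scheme, with coordinates that are $T$-eigenvectors. The coordinates of $h_\nu$ are then constant multiples of Laurent monomials in the $z_i$. Since $\varpi=\prod z_i$, we may assume that the nonzero constants are units.

By toric resolution \cite{KKMS}, there is a smooth monomial blow-up of $\A^\Delta_\Z$ on which, for each $\nu$, these monomials generate an invertible fractional ideal. Let $\wt B$ be its base change to $B$. It is covered by schemes $\Spec\mO[w_i]/(\prod w_i^{a_i}-\varpi)$ with all $a_i>0$, so it is regular and flat over $\mO$. It carries an action of $T$, and $\wt B_K=B_K$. Each $h_\nu$ extends to $\wt B$. Hence the closure of $G_\nu$ in $\wt B\times\PP$ is flat over $\wt B$.

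The schemes $\wt U:=U\times_B\wt B$ glue to a blow-up $\wt X$ of $X$ in a monomial ideal. It is regular, because $T\times\wt U\to\wt B$ is smooth. So $\wt X$ is regularly embedded in a projective bundle over $X$. Let $\wt W$ be the closure of $W_K$ in $W\times_X\wt X$, and $\wt W_\nu$ the inverse image of $W_\nu$. Then $T\times\wt W_\nu$ is open in the closure of $G_\nu$, so it is flat over $\wt B$. The schemes
\[\{(w,a,u)\in\wt W_\nu\times\wt U\times T:\ u\,x(g(w))=x(a)\text{ in }\wt B\}\]
glue, under changes of charts, to a scheme $P$ affine over $\wt W\times\wt X$. By base change, $P$ is flat over $\wt X$ and smooth over $\wt W$. The section $w\mapsto(w,g(w),1)$, written using the same chart on both sides, is therefore a regular embedding. Pulling back along $\wt W\to P\to\wt X\to X$ sends $[X]$ to $[\wt W]$. Pushing forward to $W$ gives $c_W$.
\end{proof}

Let $Z\subset X$ be closed and $\alpha\in A(Z)$. For $g:V\to X$ and $\beta\in A(V)$, the bivariant class of $\alpha$ gives a class
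\[\alpha\cdot\beta\in A(g^{-1}Z).\]
These operations commute with each other, and with proper push-forward, flat pull-back and Gysin maps. In particular, $\alpha|_V:=\alpha\cdot[V]$ is the usual pull-back when $g$ is flat or a regular embedding. By uniqueness, $\alpha|_V$ acts as $\alpha$ does whenever Lemma \ref{duality} applies to $V$. Over a field we recover the usual refined product.

\subsection{Residues}\label{residues}

Let $\zeta,\zeta'$ be points of an excellent scheme, with $\zeta'$ of codimension one in the closure of $\zeta$. Tame symbols on the normalization, followed by norms, define a residue map on Milnor $K$-groups
\[\partial^\zeta_{\zeta'}:K^M_r(\kappa(\zeta))\to K^M_{r-1}(\kappa(\zeta')).\]
We normalize it so that $\partial\{a,u_2,\dots,u_r\}=\ord_{\zeta'}(a)\{\ol u_2,\dots,\ol u_r\}$ when the $u_i$ are units at $\zeta'$. Each element has only finitely many nonzero residues. The residues form a complex, and its differential commutes with proper push-forward (\cite{Ka}; \cite{EKM}, \S49).

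\section{Correspondences on resolved products}

\subsection{Resolutions of multiple products}

Let $X_1,X_2,\dots$ be strictly semistable of relative dimension $n-1$, with components $Y_{a,i}$ indexed by totally ordered sets $\Delta_a$. We omit $a$ when it is clear. Let $\mathcal I_{a,i}$ be the ideal of $\sum_{h\leq i}Y_{a,h}$. For a nonempty finite set $A$ of indices, let
\[f:X_A\to\prod_{a\in A}X_a\]
be the blow-up of the product over $\mO$ in the product of all the ideals $\mathcal I_{a,i}+\mathcal I_{b,j}$ with $a<b$ in $A$. It is an isomorphism over $K$. For $X_1=X_2=X$, the scheme $X_{12}$ is Saito's $X'$ (\cite{Sa}, Lemma 1.9). By the universal property of blowing up, projections lift to maps $p_{A'}:X_A\to X_{A'}$ for $\emptyset\neq A'\subset A$. Partial diagonals lift too, when the repeated factors have the same ordering.

\begin{lemma}\label{product}
The scheme $X_A$ is strictly semistable. Its special fiber is a sum of smooth divisors $D_c$, indexed by $c\in\prod_{a\in A}\Delta_a$. The stratum $D_\sigma:=\bigcap_{c\in\sigma}D_c$ is empty unless $\sigma$ is a chain for the product order. A projection $p=p_{A'}$ is flat, satisfies $p^*D_e=\sum_{p(c)=e}D_c$, and induces flat maps $D_\sigma\to D_{p(\sigma)}$.
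\end{lemma}

\begin{proof}
Blowing up commutes with smooth base change. So we may compute with $X_a=B_{I_a}$, with coordinates $x_{a,i}$. In a local ring, an ideal generated by two nonzerodivisors is invertible exactly when one of them divides the other. Hence $X_A$ is covered by the affine charts on which the partial products $\prod_{h\leq i}x_{a,h}$, for $i<\max I_a$, divide one another in a prescribed total order. These orders are shuffles, and correspond to the maximal chains $C\subset\prod I_a$. Put $1$ at the beginning of such an order and $\varpi$ at its end. The successive quotients $t_c$, $c\in C$, identify the chart with $B_C$, and
\begin{equation}\label{chart}
x_{a,i}=\prod_{c\in C,\ c_a=i}t_c.
\end{equation}
The equation $t_c=0$ defines the strict transform $D_c$ of $\prod_aY_{a,c_a}$. The projection is given by $t_e=\prod_{p(c)=e}t_c$. This formula defines flat maps $\A^C\to\A^{p(C)}$ and $\A_k^{C\setminus\sigma}\to\A_k^{p(C)\setminus p(\sigma)}$, because the products involve disjoint nonempty sets of variables. All the assertions follow.
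\end{proof}

\begin{lemma}\label{basechange}
Let $A\cap A'\neq\emptyset$, let $F:=X_A\times_{X_{A\cap A'}}X_{A'}$, and let $\theta:X_{A\cup A'}\to F$ be the natural map. Then $\theta_*[X_{A\cup A'}]=[F]$. Moreover, $p_{A\cap A'}^*\,p_{A\cap A'*}=p_{A'*}\,p_A^*$ as maps $A(X_A)\to A(X_{A'})$.
\end{lemma}

\begin{proof}
The map $\theta$ is proper and an isomorphism over $K$, and both schemes are flat over $\mO$. This proves the first claim. Hence $\theta_*p_A^*\alpha=\alpha\cdot[F]$ is the flat pull-back of $\alpha$ to $F$. The second claim now follows from flat base change.
\end{proof}

\subsection{The composition law}

\begin{definition}
Put $C(X_1,X_2):=A_n(X_{12})$. For $\alpha\in C(X_1,X_2)$ and $\beta\in C(X_2,X_3)$, define
\[\beta\circ\alpha:=p_{13*}(\beta\cdot\alpha\cdot[X_{123}])\in C(X_1,X_3).\]
\end{definition}

The definition respects supports. For closed subsets $Z_1\subset X_1\times X_2$ and $Z_2\subset X_2\times X_3$, let $Z_2\circ Z_1$ be the image of $Z_1\times_{X_2}Z_2$ in $X_1\times X_3$. If $\alpha\in A_n(f^{-1}Z_1)$ and $\beta\in A_n(f^{-1}Z_2)$, the same formula defines $\beta\circ\alpha\in A_n(f^{-1}(Z_2\circ Z_1))$.

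\begin{proposition}\label{ring}
This composition is associative, and the closure $1$ of the diagonal is its unit. Restriction to the generic fiber respects composition and is surjective. Its kernel is generated by the images of the groups $A_n(D_c)$.
\end{proposition}

\begin{proof}
Let $\beta'\in C(X_3,X_4)$. Lemma \ref{basechange} for $X_{123}$ and $X_{134}$ gives
\[\beta'\circ(\beta\circ\alpha)=p_{14*}(\beta'\cdot\beta\cdot\alpha\cdot[X_{1234}]).\]
The same lemma for $X_{234}$ and $X_{124}$ gives the same expression for $(\beta'\circ\beta)\circ\alpha$.

Suppose $X_1=X_2$, and let $\delta:X_{23}\to X_{123}$ be the partial diagonal. The cycles $p_{12}^*1$ and $\delta_*[X_{23}]$ have no vertical component and agree over $K$, so they are equal. Since $p_{13}\delta$ and $p_{23}\delta$ are the identity, we get $\beta\circ1=\beta$. The other unit law is symmetric.

Over $K$ our formula is the usual composition. The remaining assertions are the localization sequence for Chow groups.
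\end{proof}

\subsection{The classes on the strata}

We list subsets of $\Delta_a$ in increasing order. For weakly increasing sequences $I=(i_h)$, $J=(j_h)$, $L=(l_h)$ of length $m$ in $\Delta_1,\Delta_2,\Delta_3$, put
\[D_{I,J}:=\bigcap_hD_{i_h,j_h}\subset X_{12},\qquad D_{I,J,L}:=\bigcap_hD_{i_h,j_h,l_h}\subset X_{123}.\]
By $Y_J$ we mean the stratum attached to the set of entries of $J$.

\begin{definition}\label{strata}
For subsets $I,J$ with $m$ elements and $\alpha\in A_n(f^{-1}Z)$, put
\[\alpha_{I,J}:=f_*(\alpha\cdot[D_{I,J}])=f_*(D_{i_1,j_1}\cdots D_{i_m,j_m}\cdot\alpha)\in A_{n-m}(Z\cap Y_{I,J}),\]
and $\alpha^{(m)}:=\sum_{|I|=|J|=m}\alpha_{I,J}$.
\end{definition}

For $\alpha=\Gamma'$ this is Definition 3.4 of \cite{Yo}.

\begin{lemma}\label{degenerate}
Let $I,L$ be strictly increasing and $J$ weakly increasing, all of length $m$. Consider
\[\theta:D_{I,J,L}\to F_{I,J,L}:=D_{I,J}\times_{Y_J}D_{J,L}.\]
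Then $\theta_*[D_{I,J,L}]=[F_{I,J,L}]$ if $J$ is strictly increasing, and $\theta_*[D_{I,J,L}]=0$ otherwise.
\end{lemma}

\begin{proof}
Let $m'$ be the number of distinct entries of $J$. The source of $\theta$ has pure dimension $3n-2-m$. By the flatness in Lemma \ref{product}, the target has pure dimension
\[2(2n-1-m)-(n-m')=(3n-2-m)-(m-m').\]
This settles the case $m'<m$.

Let $m'=m$ and $F:=X_{12}\times_{X_2}X_{23}$. Intersect the equality $\theta_*[X_{123}]=[F]$ with the pull-backs of $Y_{j_1},\dots,Y_{j_m}$. By Lemma \ref{product} we obtain
\[\sum_{I',L'}\theta_*[D_{I',J,L'}]=[F\times_{X_2}Y_J]=\sum_{I',L'}[F_{I',J,L'}],\]
where $I',L'$ run over the weakly increasing sequences of length $m$. These classes have top dimension on $F\times_{X_2}Y_J$, so this is an equality of cycles. By flatness, each component of $F_{I',J,L'}$ dominates a component of $D_{I',J}$ and a component of $D_{J,L'}$. It therefore determines $I'$ and $L'$, and the equality holds term by term.
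\end{proof}

\begin{proposition}\label{mult}
Let $\alpha\in A_n(f^{-1}Z_1)$ and $\beta\in A_n(f^{-1}Z_2)$. For $|I|=|L|=m$,
\[(\beta\circ\alpha)_{I,L}=\sum_{|J|=m}\beta_{J,L}\circ\alpha_{I,J}\quad\text{in }A_{n-m}\bigl((Z_2\circ Z_1)\cap Y_{I,L}\bigr).\]
Moreover, $1^{(m)}$ is the diagonal of $Y^{(m)}$.
\end{proposition}

\begin{proof}
We have $p_{13}^*D_{i,l}=\sum_jD_{i,j,l}$. By the projection formula, $(\beta\circ\alpha)_{I,L}$ is the push-forward to $Y_{I,L}$ of $\sum_J\beta\cdot\alpha\cdot[D_{I,J,L}]$, where $J$ runs over the weakly increasing sequences. The maps from $D_{I,J,L}$ to $X_{12}$, $X_{23}$ and $Y_{I,L}$ all factor through $\theta$. By Lemma \ref{degenerate}, we may replace the sum by $\sum_J\beta\cdot\alpha\cdot[F_{I,J,L}]$, with $J$ strictly increasing.

Let $\delta_J$ be the diagonal embedding of $Y_J$. Since $D_{I,J}\times_kD_{J,L}$ is flat over $Y_J\times_kY_J$, we have $[F_{I,J,L}]=\delta_J^![D_{I,J}\times_kD_{J,L}]$. Hence
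\[\beta\cdot\alpha\cdot[F_{I,J,L}]=\delta_J^!\bigl((\alpha\cdot[D_{I,J}])\times(\beta\cdot[D_{J,L}])\bigr).\]
Its push-forward to $Y_I\times Y_J\times Y_L$ is $\delta_J^!(\alpha_{I,J}\times\beta_{J,L})$. The push-forward of this to $Y_{I,L}$ is $\beta_{J,L}\circ\alpha_{I,J}$. Every step respects the stated supports.

Finally, let $\delta:X\to X'$ lift the diagonal. The effective divisors $\delta^*D_{i,j}$ satisfy $\sum_j\delta^*D_{i,j}=Y_i$ and $\sum_i\delta^*D_{i,j}=Y_j$. So $\delta^*D_{i,i}=Y_i$, and $\delta^*D_{i,j}=0$ for $i\neq j$. This gives the last assertion.
\end{proof}

\subsection{Differentials and homotopies}

We work with Chow motives $h(-)$ of smooth proper $k$-schemes, with integer coefficients and contravariant conventions. We omit Tate twists from the notation for morphisms. Identities between pull-backs, push-forwards and multiplications by cycle classes can be checked on Chow groups, after taking the product with an arbitrary smooth proper scheme (Manin's identity principle). The formalism of $\rho$ and $\gamma$ is that of \cite{BGS} and \cite{Co}.

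Let $P$ be one of $X_1,X_2,X_{12}$, with strata $D_\sigma$. Put $M^m(P):=\bigoplus_{|\sigma|=m}h(D_\sigma)$ for $m\geq1$, and $M^0(P):=0$. Let $\rho_c$ be the restriction which adds the index $c$, and $\gamma_c$ the Gysin map which removes it. Both carry the sign $(-1)^{h-1}$ when $c$ is the $h$-th element of the larger chain. Then $\rho=\sum\rho_c$ and $\gamma=\sum\gamma_c$ have square zero. On $M^m$ with $m\geq2$, transversal base change and the self-intersection formula give
\begin{equation}\label{clifford}
\rho_c\gamma_e+\gamma_e\rho_c=0\quad(c\neq e),\qquad \rho_c\gamma_c+\gamma_c\rho_c=c_1(\mO(D_c)).
\end{equation}
Since $\sum D_c$ is principal, $\rho\gamma+\gamma\rho=0$ on $M^m$ for $m\geq2$. We thus have a complex
\[\mathbf E(X)^i:=\bigoplus_{r,s\geq0,\ r-s=i}M^{r+s+1}(X)(-s),\qquad d=\rho+\gamma.\]
Here $\rho$ maps the summand $(r,s)$ to $(r+1,s)$. The map $\gamma$ sends $(r,s)$ to $(r,s-1)$, and is omitted when $s=0$. The $\ell$-adic realization of $\mathbf E(X)$ is $(E_1,d_1)$.

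For $\alpha\in C(X_1,X_2)$, let $\alpha^*:M^m(X_2)\to M^m(X_1)$ be the morphisms given by the $\alpha^{(m)}$.

\begin{proposition}\label{homotopy}
The morphisms $\alpha^*$ commute with $\rho$ and $\gamma$. If $\alpha$ restricts to zero on the generic fiber, there are morphisms $\eta:M^m(X_2)\to M^m(X_1)(-1)$ with
\begin{equation}\label{exact}
\alpha^*=\gamma\eta\rho-\eta\gamma\rho-\gamma\rho\eta-\rho\eta\gamma,
\end{equation}
and $\alpha^*:\mathbf E(X_2)\to\mathbf E(X_1)$ is null-homotopic.
\end{proposition}

\begin{proof}
For $a=1,2$, define $p_a^*:M^m(X_a)\to M^m(X_{12})$ as follows. Its component $h(Y_J)\to h(D_\sigma)$ is the pull-back if $\sigma$ maps bijectively onto $J$, and is zero otherwise.

This map commutes with $\rho$. The only case to check is that of a chain with $m+1$ elements whose image has $m$ elements. The two elements with the same image are then adjacent, and their terms cancel.

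It also commutes with $\gamma$. The components $h(Y_J)\to h(D_\tau)$ of both composites vanish unless $\tau$ maps bijectively onto some $J\setminus\{j\}$. In that case the flat map $D_\tau\to Y_{J\setminus\{j\}}$ pulls $Y_J$ back to $\sum_{c\mapsto j}D_{\tau\cup\{c\}}$, and $c$ has the same position in $\tau\cup\{c\}$ as $j$ has in $J$. So flat base change applies.

By transposition, the transpose $p_{a*}$ of $p_a^*$ commutes with $\gamma$ and $\rho$. Write $\alpha$ also for multiplication by $\alpha|_{D_\sigma}$ on each $h(D_\sigma)$. This commutes with $\rho$, and with $\gamma$ by the projection formula. The first assertion follows, since $\alpha^*=p_{1*}\,\alpha\,p_2^*$.

To prove \eqref{exact}, we may assume by Proposition \ref{ring} that $\alpha$ is the image of some $\xi\in A_n(D_e)$. Let $\xi$ act on $h(D_\sigma)$ through $\xi|_{D_\sigma}$ if $e\in\sigma$, and by zero otherwise. It commutes with $\rho_c$ and $\gamma_c$ for $c\neq e$, and $\xi\gamma_e=0$. So $\lambda:=\gamma\xi-\xi\gamma$ equals $\gamma_e\xi$. On $h(D_\sigma)$, the operator $\alpha$ equals $\gamma_e\xi\rho_e$ if $e\notin\sigma$, and $c_1(\mO(D_e))\xi$ if $e\in\sigma$. Hence for $m\geq2$, \eqref{clifford} gives
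\[\alpha=\gamma_e\xi\rho_e+\rho_e\gamma_e\xi=\lambda\rho+\rho\lambda=\lambda\rho-\gamma\rho\xi-\rho\xi\gamma.\]
The outer terms also agree for $m=1$. On $h(D_c)$ with $c\neq e$, the last expression is $\gamma_e\xi\rho_e$. On $h(D_e)$ it is
\[\sum_{c\neq e}\bigl(\gamma_e\rho_c-(\gamma_e+\gamma_c)\rho_c\bigr)\xi=-\sum_{c\neq e}c_1(\mO(D_c))\xi=c_1(\mO(D_e))\xi.\]
Thus \eqref{exact} holds with $\eta:=p_{1*}\,\xi\,p_2^*$.

Now put $\mu:=\gamma\eta-\eta\gamma$, and define a map $\kappa$ of degree $-1$ by
\[\kappa=\mu:(r,s)\to(r-1,s)\quad(r\geq1),\qquad \kappa=-\rho\eta:(0,s)\to(0,s+1).\]
For $r\geq1$, the components of $d\kappa+\kappa d$ are $\rho\mu+\mu\rho=\alpha^*$ and, if $s\geq1$, also $\gamma\mu+\mu\gamma=0$. For $r=0$ we get $-\gamma\rho\eta+\mu\rho-\rho\eta\gamma=\alpha^*$. This includes $s=0$, because $\gamma$ vanishes on $M^1$.
\end{proof}

\begin{corollary}\label{equivariant}
Every $\alpha\in C(X)$ defines an endomorphism of the weight spectral sequence. It is given by the $\alpha^{(m)}$ on $E_1$, and by the image of $\alpha$ in $R(X)$ on the abutment.
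\end{corollary}

\begin{proof}
For the closure $\alpha=\Gamma'$ of a cycle on the generic fiber, this statement is \cite{Yo}, Proposition 3.5. That result refines \cite{Sa}, Proposition 2.20, and assumes no finiteness. A general $\alpha$ differs from such a class by a vertical class. By Proposition \ref{homotopy}, a vertical class commutes with $d_1$ and acts by zero on $E_2$.
\end{proof}

\begin{remark}
Propositions \ref{ring}, \ref{mult} and \ref{homotopy} make $\mathbf E(X)$ functorial for Chow correspondences of generic fibers, in the homotopy category of complexes of integral Chow motives. In particular, it is independent of the semistable model up to canonical homotopy equivalence. No prime has to be inverted.
\end{remark}

\section{Proof of the theorem and counterexamples}

\subsection{Composing closures}

For any cycle representing $\Gamma_2\circ\Gamma_1$, the class $(\Gamma_2\circ\Gamma_1)'-\Gamma_2'\circ\Gamma_1'$ vanishes on the generic fiber. So Propositions \ref{mult} and \ref{homotopy} give the first half of part (ii) of the Theorem. For the second half, we define small subsets of $X_1\times X_2$ as in the introduction. If $Z$ is small, then $A_{n-m}(Z\cap Y_{I,J})$ is a group of cycles.

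\begin{proposition}\label{small}
If $Z=|\Gamma_2|\circ|\Gamma_1|$ is small, then $\Gamma_2\circ\Gamma_1$ is a well-defined cycle on $Z_K$, and $\Gamma_2'\circ\Gamma_1'=(\Gamma_2\circ\Gamma_1)'$. Moreover, $(\Gamma_2\circ\Gamma_1)^{(m)}=\Gamma_2^{(m)}\circ\Gamma_1^{(m)}$ as cycles.
\end{proposition}

\begin{proof}
Consider a point of the special fiber of $X_1\times X_3$ whose projections lie on exactly $a$ and $b$ components. The charts \eqref{chart} above it have $a+b-1$ coordinates. At each point of the fiber of $f$, at least $\max(a,b)$ of them vanish. So the fiber has dimension at most $\min(a,b)-1$.

The points of $Z$ with $\min(a,b)=m$ form a set of dimension at most $n-m$. Hence the special fiber of $f^{-1}Z$ has dimension at most $n-1$. It follows that $\dim f^{-1}Z\leq n$, and that $A_n(f^{-1}Z)$ is free on the $n$-dimensional components, all of which are horizontal. Therefore $\Gamma_2'\circ\Gamma_1'\in A_n(f^{-1}Z)$ is the closure of its generic fiber. Now apply Proposition \ref{mult}.
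\end{proof}

If $|\Gamma_1|\to X_1$ and $|\Gamma_2|\to X_2$ are finite, then so is $Z\to X_1$, and $Z$ is small. The case of the second projections is symmetric. This proves part (ii).

\subsection{A closed formula}

By linearity, it suffices to treat a cycle $\Gamma$ with a single component, of multiplicity one.

\begin{proposition}\label{formula}
Let $V\subset X_1\times X_2$ be an integral closed subscheme of dimension $n$, finite over $X_1$, and let $\Gamma=[V_K]$. Let $I=\{i_1<\dots<i_m\}$ and $J=\{j_1<\dots<j_m\}$. Let $w$ be a generic point of $V\cap(Y_I\times X_2)$, and let $y_j$ be an equation of $Y_j\subset X_2$ at the image of $w$. Then the multiplicity of $\Gamma_{I,J}$ at $w$ is
\[\sum\partial^{w_{m-1}}_{w_m}\cdots\partial^{w_0}_{w_1}\{y_{j_1},\dots,y_{j_m}\}.\]
The sum is over the chains of specializations from the generic point $w_0$ of $V$ to $w_m=w$ in which $w_r$ lies over a generic point of $Y_{\{i_1,\dots,i_r\}}$.
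\end{proposition}

\begin{proof}
We express intersection numbers as sums over flags, in the manner of Parshin \cite{Pa}. Label both $I$ and $J$ by $1,\dots,m$. By finiteness, $w$ has codimension $m$ in $V$ and lies over a generic point of $Y_I$. Let $V'\subset X_{12}$ be the closure of $V_K$, and put $S:=V'\times_V\Spec\mO_{V,w}$. Let $Z_i\subset S$ be the inverse image of $Y_i\subset X_1$. Then $Z_1\cup\dots\cup Z_m$ is the special fiber $S_k$. As a set, $Z_1\cap\dots\cap Z_m$ is the fiber $S_w$, which is proper over $\kappa(w)$.

On $S$ we have $\operatorname{div}y_j=\sum_{i=1}^mD_{i,j}$ and $|D_{i,j}|\subset Z_i$. The required multiplicity is $e=\deg(D_{1,1}\cdots D_{m,m}\cdot[S])$, with degree taken over $\kappa(w)$. The case $m=1$ is now clear, so let $m\geq2$. Only chains give nonempty intersections. Therefore
\begin{equation}\label{sym}
m!\,e=\sum_{\pi,\tau\in\mathfrak S_m}\sgn(\pi\tau)\deg\bigl(D_{\pi(1),\tau(1)}\cdots D_{\pi(m),\tau(m)}\cdot[S]\bigr).
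\end{equation}

\emph{Step 1: flags.} Fix charts at the two images of $w$. Let $N$ be the group of rational functions on $S$ generated by the $y_j$ and the coordinates $t_c$ in \eqref{chart}. We write it additively. It is finitely generated, and its elements are units on $S_K$.

A \emph{flag} is a chain of specializations $\zeta=(\zeta_1,\dots,\zeta_m)$ in $S_k$, where $\zeta_r$ has codimension $r$ in $S$. Let $\partial_\zeta:\bigwedge^mN\to\Z$ be the iterated residue along $\zeta$, multiplied by $[\kappa(\zeta_m):\kappa(w)]$. Only finitely many $\partial_\zeta$ are nonzero. If all members of the flag except $\zeta_r$ are fixed, then
\begin{equation}\label{reciprocity}
\sum_{\zeta_r}\partial_\zeta=0\qquad\text{if }r<m,\text{ or if }r=m\text{ and }\zeta_{m-1}\in S_w.
\end{equation}
For $r<m$ this holds because the residues form a complex; when $r=1$, the points of $S_K$ contribute zero. For $r=m$ it says that a principal divisor on a proper curve has degree zero.

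\emph{Step 2: a determinant.} For each $z\in S_k$, choose equations $f_{ij}(z)\in N$ of $D_{i,j}$ at $z$ such that
\[f_{ij}(z)=0\ \text{ if }z\notin Z_i,\qquad \sum_if_{ij}(z)=y_j.\]
The second condition is met by solving for one $f_{ij}(z)$ with $z\in Z_i$. Fix $\pi,\tau$, and put $g_r:=f_{\pi(r),\tau(r)}$. The corresponding degree in \eqref{sym} is
\[\sum_\zeta\partial_\zeta\Bigl(g_1(\zeta_1)\wedge\bigl(g_2(\zeta_2)-g_2(\zeta_1)\bigr)\wedge\dots\wedge\bigl(g_m(\zeta_m)-g_m(\zeta_{m-1})\bigr)\Bigr).\]
Indeed, the $r$-th entry is a unit at $\zeta_{r-1}$, so the residue is a product of orders of vanishing. As $\zeta_r$ varies, these orders represent the intersection of the $r$-th divisor with the closure of $\zeta_{r-1}$. They do so with support in $Z_{\pi(r)}$, because $g_r(\zeta_{r-1})=0$ if $\zeta_{r-1}\notin Z_{\pi(r)}$.

The ring $\Lambda:=\bigoplus_r\bigwedge^rN\otimes\bigwedge^r\Z^m$, with multiplication in each factor, is commutative. Let $(\mathbf e_j)$ be the standard basis of $\Z^m$, and identify the degree $m$ part of $\Lambda$ with $\bigwedge^mN$. Put $\mathbf y:=\sum_jy_j\otimes\mathbf e_j$. Let $F(z)$ be the column vector with entries $F_i(z):=\sum_jf_{ij}(z)\otimes\mathbf e_j$. After column operations, \eqref{sym} becomes
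\begin{equation}\label{det}
m!\,e=\sum_\zeta\partial_\zeta\det\bigl(F(\zeta_1),\dots,F(\zeta_m)\bigr).
\end{equation}

\emph{Step 3: changing the columns.} Let $i(z)$ be the largest $i$ with $z\in Z_i$. Let $G(z)$ be the column with $\mathbf y$ in position $i(z)$ and zeros elsewhere. For both $F(z)$ and $G(z)$, the entries add up to $\mathbf y$, and the $i$-th entry vanishes if $z\notin Z_i$.

Any $m+1$ columns $v_0,\dots,v_m$ whose entries add up to $\mathbf y$ satisfy
\[\sum_s(-1)^s\det(v_0,\dots,\widehat{v_s},\dots,v_m)=0.\]
This is the expansion of the determinant obtained by adding a row of ones; the other rows add up to $\mathbf y$ times that row. So $\det$ is a simplicial cocycle on such columns. The prism homotopy between $F$ and $G$ then gives
\[\det(G(\zeta_r))_r-\det(F(\zeta_r))_r=\sum_{r=1}^m(-1)^{r-1}\psi(\zeta_1,\dots,\widehat{\zeta_r},\dots,\zeta_m),\]
where $\psi(z_1,\dots,z_{m-1})$ denotes
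\[\sum_{s=1}^{m-1}(-1)^{s-1}\det\bigl(F(z_1),\dots,F(z_s),G(z_s),\dots,G(z_{m-1})\bigr).\]
If $\zeta_{m-1}\notin Z_i$ for some $i$, then $\psi(\zeta_1,\dots,\zeta_{m-1})=0$, because the $i$-th rows vanish. By \eqref{reciprocity}, we may therefore replace $F$ by $G$ in \eqref{det}.

The sequence $i(\zeta_r)$ is weakly increasing. So $\det(G(\zeta_r))_r$ vanishes unless $i(\zeta_r)=r$ for all $r$, in which case it equals $\mathbf y^m=m!\,y_1\wedge\dots\wedge y_m$. Hence $e=\sum\partial_\zeta(y_1\wedge\dots\wedge y_m)$, summed over the flags in which $\zeta_r$ lies on $Z_1,\dots,Z_r$ and on no other $Z_i$. These conditions depend only on images in $X_1$. Since residues commute with proper push-forward, the sum may be computed on $V$. This gives the formula.
\end{proof}

\subsection{Changing the ordering}

Let $X^\dagger$ be $X$ with another ordering of $\Delta$, and let $\epsilon\in C(X,X^\dagger)$ be the closure of the diagonal. The diagonal is small. By Proposition \ref{small}, the classes $\epsilon$ for different pairs of orderings compose transitively. In particular they are invertible, and $\alpha\mapsto\epsilon\circ\alpha\circ\epsilon^{-1}$ is a canonical ring isomorphism $C(X)\cong C(X^\dagger)$.

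For $I\neq J$ we have $\epsilon_{I,J}=0$ for reasons of dimension. By Proposition \ref{formula}, $\epsilon_{I,I}$ is $s(I)$ times the diagonal of $Y_I$, where $s(I)$ is the sign of the permutation relating the two orderings of $I$. By Proposition \ref{mult}, our isomorphism multiplies $\alpha_{I,J}$ by $s(I)s(J)$. If $|\Gamma|$ is small, Proposition \ref{small} shows that it carries the closure of $\Gamma$ to the closure of $\Gamma$, as classes with support over $|\Gamma|$. So the cycle $\Gamma_{I,J}$ changes only by the sign $s(I)s(J)$.

This proves part (iii). Together with Propositions \ref{ring} and \ref{mult} and Corollary \ref{equivariant}, it also proves part (i).

\subsection{Algebras with rational coefficients}

Let $\mathcal A$ be the image of $C(X)\otimes\Q$ in
\[\End\Bigl(\bigoplus_mH^*(Y^{(m)}_{\ol k},\Q_\ell)\Bigr)\times\End H^*(X_{\ol K},\Q_\ell),\]
with endomorphisms acting on the right. By part (i), it is a $\Q$-algebra of endomorphisms of the spectral sequence. The next lemma uses the trace arguments of Katz--Messing \cite{KM} and Jannsen \cite{Ja}.

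\begin{lemma}\label{nilpotent}
The algebra $\mathcal A$ has a nilpotent ideal of finite codimension over $\Q$.
\end{lemma}

\begin{proof}
Let $\mathcal A_1$ be the image of $\mathcal A$ in the first factor. The kernel of $\mathcal A\to\mathcal A_1$ acts by zero on $E_\infty$, so it is nilpotent. It therefore suffices to treat $\mathcal A_1$.

For fixed $m$, the characteristic polynomials of Frobenius on the groups $H^j(Y^{(m)}_{\ol k},\Q_\ell)$ have rational coefficients and are pairwise coprime (\cite{De}, 3.3.9). So the projector onto $H^j$ is a rational polynomial in Frobenius. By the Lefschetz formula, every element of $\mathcal A_1$ has rational trace.

Choose $b_1,\dots,b_q\in\mathcal A_1$ spanning $\Q_\ell\mathcal A_1$. The ideal
\[\mathfrak n:=\{a\in\mathcal A_1:\tr(ab)=0\text{ for all }b\in\mathcal A_1\}\]
is the kernel of $a\mapsto(\tr(ab_i))_i\in\Q^q$, so it has finite codimension. All positive powers of an element of $\Q_\ell\mathfrak n$ have trace zero. Thus $\Q_\ell\mathfrak n$ is a nil ideal of a finite-dimensional algebra, and is nilpotent.
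\end{proof}

\begin{proof}[Proof of part (iv)]
Let $\ol H$ be the image of $H$ in $\End H^*(X_{\ol K},\Q_\ell)$, and let $\mathcal B\subset\mathcal A$ be its inverse image. The map $\mathcal B\to\ol H$ is surjective by part (i). By Lemma \ref{nilpotent}, $\mathcal B$ has a nilpotent ideal $\mathfrak r$ with finite-dimensional semisimple quotient. Wedderburn's principal theorem gives a subalgebra $\mathcal S$ with $\mathcal B=\mathcal S\oplus\mathfrak r$. This does not require $\mathfrak r$ to be finite-dimensional, since the second Hochschild cohomology of a separable algebra vanishes for every bimodule.

By hypothesis, $\mathfrak r$ maps to zero in $\ol H$. So $\mathcal S\to\ol H$ is surjective, and is the projection onto a product of simple factors of $\mathcal S$. The inclusion of these factors gives a linear multiplicative map $s:H\to\mathcal A$ lifting $H\to\ol H$. This is the required action.

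If $\chi:H\to\Q$ is a character, then $h\mapsto s(h)+\chi(h)(1-s(1))$ is a unital homomorphism with the same effect on the abutment. If $X$ is connected, the action on $A^0(X_K)\otimes\Q=\Q$ is a character.
\end{proof}

\begin{remark}\label{hecke}
On the Betti cohomology of a proper smooth Shimura variety, the Hecke algebra is stable under adjoints for the $L^2$ inner product. An element $a$ of a nilpotent ideal then satisfies $aa^*=0$, so $a=0$. The degree is a character. Hence part (iv) gives a unital action of the full Hecke algebra, including the operators at the residue characteristic.

For $H=R(X)\otimes\Q$, the elements of a nilpotent ideal of $\ol H$ are numerically trivial, by the Lefschetz formula. So the hypothesis holds if numerical and homological equivalence agree on $X_K\times X_K$. In characteristic zero this covers surfaces, abelian varieties and complete intersections \cite{Kl}. For arbitrary $H$, the argument above gives $\ol H=\ol{\mathcal S}\oplus\ol{\mathfrak r}$. Lifting $H\to\ol{\mathcal S}$ gives an action on the spectral sequence which agrees on the abutment with the natural one modulo $\ol{\mathfrak r}$. We do not know how to remove this ambiguity unconditionally.
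\end{remark}

\subsection{Two counterexamples}

\begin{example}\label{line}
Let $X$ be the blow-up of $\PP^1_\mO$, with coordinate $z$, at the point $z=\varpi=0$. Then $Y^{(2)}$ is a single point $P$, at which $z$ is regular and vanishes. Let $\Gamma$ be the graph of $z\mapsto1/z$. The equation $z_1z_2=1$ shows that $(P,P)\notin|\Gamma|$, so $\Gamma^{(2)}=0$. But $\Gamma\circ\Gamma$ is the diagonal. Hence
\[(\Gamma\circ\Gamma)^{(2)}=1\neq0=\Gamma^{(2)}\circ\Gamma^{(2)},\]
even on cohomology.
\end{example}

The second example is suggested by the Eisenstein property of the component group of $J_0(p)$ \cite{Ma}. Let $p\equiv1\pmod{12}$ be a prime with $p\geq73$, and let $X=X_0(p)$ over $\mO=W(\mathbb F_{p^2})$. By \cite{DR}, $X$ is strictly semistable. Its special fiber consists of two projective lines meeting in $\nu=(p-1)/12\geq6$ rational points.

\begin{proposition}\label{modular}
For this $X$, there is no additive and multiplicative map
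\[\phi:R(X)\to\prod_{m=1,2}A_{2-m}(Y^{(m)}\times Y^{(m)}),\]
unital or not, such that every $\phi(c)$ defines an endomorphism of the weight spectral sequence equal to $c^*$ on the abutment. In particular, $C(X)\to R(X)$ has no section as a ring homomorphism.
\end{proposition}

\begin{proof}
Suppose that $\phi$ exists. Then $\phi(c)$ acts on $H^0(Y^{(2)}_{\ol k},\Q_\ell)=\Q_\ell^\nu$ by an integer matrix $\Phi(c)$. This matrix preserves the image of $d_1:E_1^{0,0}\to E_1^{1,0}$, which is spanned by $\mathbf 1=(1,\dots,1)$. So $\Phi(c)\mathbf 1=\chi(c)\mathbf 1$ for an additive and multiplicative map $\chi:R(X)\to\Z$. The vectors with sum zero form $E_2^{-1,2}=E_\infty^{-1,2}$, up to twist. On them, $\Phi(c)$ is determined by the action of $c$ on $H^1(X_{\ol K},\Q_\ell)$.

The Hecke correspondence $T_2$ has degree $3$, and its closure is finite over both factors. It preserves each of the two components of the ordinary locus, because an isogeny of degree $2$ induces an isomorphism on $p$-torsion. So $T_2^{(1)}$ acts diagonally on $H^0(Y^{(1)}_{\ol k},\Q_\ell)$. It acts by $3$ on the constants, and hence is the scalar $3$ there. Consequently $T_2^{(2)}$ acts by an integer matrix $\Psi$ with $\Psi\mathbf 1=3\cdot\mathbf 1$.

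Let $\pi:=1-[\infty\times X_K]-[X_K\times\infty]$, where $\infty$ is a cusp, and put $c:=\pi\circ T_2\circ\pi$. Then $c$ and $T_2$ act in the same way on $H^1$. The integer matrix $\Phi(c)-\Psi$ therefore kills all vectors with sum zero, so its columns are equal. Applying it to $\mathbf 1$ gives
\[\chi(c)\equiv3\pmod\nu.\]

On the other hand, $\pi$ is an idempotent, and $\pi R(X)\pi$ is the endomorphism ring of the Jacobian of $X_K$. This ring acts faithfully on $H^1$. Hence $\chi(c)$ is zero or an eigenvalue of $T_2$ on $H^1$. The Eichler--Shimura relation and the Weil bound give $|\chi(c)|\leq2\sqrt2$. So $1\leq3-\chi(c)\leq5<\nu$, which contradicts the congruence.
\end{proof}

\end{document}
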